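\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cay}{Cay}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dic}{\mathrm{Dic}_{12}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A Short Classification of Cayley Integral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50 (primary), 05C25, 20C05 (secondary)}
\keywords{Cayley graphs, Cayley integral groups, CIS groups, integral eigenvalues}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification of the finite groups all of whose Cayley graphs have integer eigenvalues, a result of Ahmady, Bell and Mohar and of Abdollahi and Jazaeri. The idea is that in such a group certain differences of adjacency matrices also have integer eigenvalues, and this forces the matrices to commute. No list of small groups or of integral graphs is needed.
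\end{abstract}
\maketitle

\section{Introduction}

A graph is \emph{integral} when its adjacency spectrum consists of integers. The study of these graphs goes back to Harary and Schwenk \cite{HS}, and complete descriptions are known only within special families. For Cayley graphs, Klotz and Sander \cite{KS} asked which groups are \emph{Cayley integral}, meaning that all of their Cayley graphs are integral, and they settled the abelian case.

The full answer was found by Ahmady, Bell and Mohar \cite{ABM} and, independently, by Abdollahi and Jazaeri \cite{AJ}. The first proof uses the lists of groups of orders $12$, $18$ and $24$, together with a Sylow analysis of groups of order dividing $144$. The second uses the classification of cubic integral Cayley graphs and computer calculations. Two more proofs come from stronger results on bounded valency. That of Est\'elyi and Kov\'acs \cite{EK} relies on theorems of Burnside, R\'edei and Janko, and that of Ma and Wang \cite{MW} relies on the classifications of cubic and quartic integral Cayley graphs. All four exclude a series of small groups by computing eigenvalues for each one.

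Our purpose is to prove the classification, Theorem \ref{thm:main}, by a direct argument. Let $A$ and $B$ be the adjacency matrices of two Cayley graphs of a Cayley integral group, with connection sets lying in different conjugacy classes. We observe that $A-B$, as well as $A+B$, has integer eigenvalues. Two short pieces of linear algebra then show that involutions are central unless the group is $S_3$, and that exponent $3$ forces commutativity. These two statements are known \cite{AJ,ABM,MW}; what we contribute is their proofs and a quick passage from them to the theorem. Beyond linear algebra, we use only the first facts about finite abelian groups, $p$-groups and Sylow subgroups. The last section, which is not needed for Theorem \ref{thm:main}, gives a short proof of the other classification in \cite{ABM}.

Throughout, groups are finite.

\section{Group algebras and eigenvalues of Cayley graphs}

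A subset $S$ of a group $G$ is \emph{symmetric} if $S=S^{-1}$. The \emph{Cayley graph} $\Cay(G,S)$ then has vertex set $G$, with $x$ adjacent to $y$ when $xy^{-1}\in S$. We regard each element of the group algebra $\mathbb RG$ as the matrix, in the basis $G$, of left multiplication by that element. Group elements become permutation matrices, and $\wh S=\sum_{s\in S}s$ becomes the adjacency matrix of $\Cay(G,S)$. We allow $1\in S$, since this only adds the identity matrix.

We call a real symmetric matrix \emph{integral} if its eigenvalues are integers. Thus $G$ is Cayley integral if and only if $\wh S$ is integral for every symmetric $S\subseteq G$. By simultaneous diagonalization, \emph{sums and differences of commuting integral matrices are integral}. For a subgroup $H$ we have $\wh H^2=|H|\wh H$, so $\wh H$ is integral. In particular, $\wh S$ and $\wh G-\wh S$ are integral together. As a disconnected graph has a connected complement, restricting the definition to generating sets $S$ would give the same class of groups.

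A set $\{x,x^{-1}\}$, which may have just one element, will be called an \emph{inverse pair}. Our first lemma is standard; see \cite{KS,ABM}.

\begin{lem}\label{lem:basic}
{\rm (a)} If $R=\{x,x^{-1}\}$, then $\wh R$ is integral if and only if $x$ has order $1$, $2$, $3$, $4$ or $6$.

{\rm (b)} Subgroups and quotients of a Cayley integral group are Cayley integral.
\end{lem}

\begin{proof}
(a) Orders $1$ and $2$ are clear. If $x$ has order $m\ge3$, then $\Cay(G,R)$ is a disjoint union of $m$-cycles and has eigenvalues $2\cos(2\pi j/m)$. These are integers for $m=3,4,6$, whereas $2\cos(2\pi/m)$ lies in $(0,1)$ for $m=5$ and in $(1,2)$ for $m>6$.

(b) If $S\subseteq H\le G$, then $\Cay(G,S)$ is a disjoint union of copies of $\Cay(H,S)$. If $S$ is the preimage of a symmetric set $T\subseteq G/N$, then $\wh S$ acts as $|N|\wh T$ on the vectors that are constant on cosets of $N$. The eigenvalues of $\wh T$ are therefore rational algebraic integers, that is, integers.
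\end{proof}

The next lemma lets us change a sign. Subtraction from a conjugation-invariant set was also used, to construct integral graphs, by Guo, Lytkina, Mazurov and Revin \cite{GLMR}.

\begin{lem}\label{lem:sign}
Let $S$ and $T$ be symmetric subsets of a Cayley integral group such that no element of $S$ is conjugate to an element of $T$. Then $\wh S+\wh T$ and $\wh S-\wh T$ are integral.
\end{lem}

\begin{proof}
The sum belongs to the symmetric set $S\cup T$. Let $C$ be the set of all conjugates of elements of $T$, and put $D=S\cup(C\setminus T)$. Both $C$ and $D$ are symmetric, and $\wh C$ is central. Since $S\cap C=\emptyset$, we have $\wh S-\wh T=\wh D-\wh C$, a difference of commuting integral matrices.
\end{proof}

We pair this with a fact about matrices. Its proof uses the familiar principle that equality in Weyl's eigenvalue inequalities produces a common eigenvector (see So \cite{So}).

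\begin{lem}\label{lem:commute}
Let $A$ and $B$ be real symmetric matrices, with all eigenvalues of $B$ in $[-1,1]$. If $A$, $A+B$ and $A-B$ are integral, then $AB=BA$.
\end{lem}

\begin{proof}
It suffices to find one common eigenvector of $A$ and $B$, since we may then pass to its orthogonal complement and use induction. Let $v$ be a unit eigenvector of $A$ for its largest eigenvalue $\lambda$. Replacing $B$ by $-B$ if necessary, assume that $\langle Bv,v\rangle\ge0$. The largest eigenvalue $\mu$ of $A+B$ satisfies
\[
\mu\ge\langle(A+B)v,v\rangle\ge\lambda .
\]
If $\mu=\lambda$, then $v$ maximizes the Rayleigh quotient of $A+B$, so it is an eigenvector of $A+B$. Otherwise $\mu\ge\lambda+1$, and a unit $\mu$-eigenvector $w$ of $A+B$ satisfies
\[
\langle Aw,w\rangle=\mu-\langle Bw,w\rangle\ge\lambda,
\]
so it is an eigenvector of $A$. In both cases $A$ and $A+B$ share an eigenvector, and hence so do $A$ and $B$.
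\end{proof}

\section{Cayley integral groups}

Write $Q_8$ for the quaternion group and $\Dic$ for the non-abelian semidirect product $\ZZ_3\rtimes\ZZ_4$. We now state the classification, whose abelian part is due to Klotz and Sander \cite{KS}.

\begin{thm}[Ahmady, Bell and Mohar \cite{ABM}; Abdollahi and Jazaeri \cite{AJ}]\label{thm:main}
A group is Cayley integral if and only if it is isomorphic to one of
\[
\ZZ_2^n\times\ZZ_3^m,\qquad \ZZ_2^n\times\ZZ_4^m,\qquad Q_8\times\ZZ_2^n,\qquad S_3,\qquad \Dic
\]
for some $m,n\ge0$.
\end{thm}

We first check the groups on the list. The argument streamlines those in \cite{AJ,ABM}.

\begin{lem}\label{lem:list}
Every group listed in Theorem \ref{thm:main} is Cayley integral.
\end{lem}

\begin{proof}
In each of these groups, $\wh R$ is integral for every inverse pair $R$, by Lemma \ref{lem:basic}(a). In the first three families every inverse pair is closed under conjugation. Hence every symmetric set gives a sum of central integral matrices, which is integral.

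Each of $S_3$ and $\Dic$ has a cyclic subgroup $N$ of index $2$. The inverse pairs inside $N$ are closed under conjugation, and there are exactly three inverse pairs outside $N$. Their total $Z=\wh G-\wh N$ is central and integral. If $S$ is symmetric, then the sum of the elements of $S\setminus N$ is $0$, $\wh R$, $Z-\wh R$ or $Z$, for some inverse pair $R$. So $\wh S$ is a central integral matrix plus one of $0,\wh R,-\wh R$, and is integral.
\end{proof}

For the converse we need two propositions. The middle paragraph of the next proof is the classical argument, going back to Burnside, for a group with a self-centralizing involution. The eigenvalue $\sqrt3$ at the end also appears in \cite{ABM,EK}.

\begin{prop}\label{prop:two}
If a Cayley integral group $G$ has a non-central involution, then $G\cong S_3$.
\end{prop}

\begin{proof}
Let $t$ be such an involution, $H$ its centralizer and $C$ its conjugacy class, and put $n=|C|>1$. Suppose that $x\notin H\cup C$. Lemmas \ref{lem:sign} and \ref{lem:commute}, applied with $S=\{x,x^{-1}\}$ and $T=\{t\}$, show that $t$ commutes with $\wh S$. Thus $txt=x^{-1}$, and so $(xt)^2=1$. If $xt$ were also outside $H\cup C$, then $t$ would likewise invert $xt$ and hence commute with it, a contradiction. Therefore every $x\notin H$ has $x\in C\setminus\{t\}$ or $xt\in C\setminus\{t\}$. Counting gives
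\[
|H|(n-1)=|G\setminus H|\le 2(n-1).
\]
It follows that $H=\{1,t\}$, that $|G|=2n$, and that $G$ is the disjoint union of $C$ and $Ct$.

Put $N=G\setminus C=Ct$. Conjugating this equality shows that $N=Cs$ for every $s\in C$, whence $Nst=Ct=N$. Every element of $N$ has the form $st$, so $N$ is a subgroup. Since $t(st)t=(st)^{-1}$, conjugation by $t$ inverts $N$, and $N$ is abelian. As $N\cap H=\{1\}$, it has no involutions, so it has exponent $3$ by Lemma \ref{lem:basic}(a).

Suppose that $|N|>3$, and let $\omega=e^{2\pi i/3}$. Choose a surjective homomorphism $\chi\colon N\to\langle\omega\rangle$, an element $a\ne1$ of its kernel, and $b\in N$ with $\chi(b)=\omega$. The set $S=\{t,at,bt\}$ consists of involutions, so it is symmetric, and
\[
\wh S^{\,2}=(1+a+b)(1+a^{-1}+b^{-1}).
\]
This matrix multiplies the vector $\sum_{g\in N}\chi(g)^{-1}g$ by $|2+\omega|^2=3$. So $\wh S$ has an eigenvalue $\pm\sqrt3$, which is impossible. Hence $|N|=3$ and $G\cong S_3$.
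\end{proof}

The second proposition uses a rescaled form of the well-known identity $(P-Q)^2+(P+Q-1)^2=1$ for two projections (see \cite{ASS}).

\begin{prop}\label{prop:three}
A Cayley integral group of exponent $3$ is abelian.
\end{prop}

\begin{proof}
Suppose that $x$ and $y$ do not commute. We may assume that they generate the group. A maximal subgroup of this $3$-group containing $x$ is normal and does not contain $y$, so $x^{\pm1}$ is not conjugate to $y^{\pm1}$. Put $X=1+x+x^{-1}$ and $Y=1+y+y^{-1}$. By Lemma \ref{lem:sign}, both $U=X-Y$ and $V=X+Y-3$ are integral. From $X^2=3X$ and $Y^2=3Y$ we obtain
\[
U^2+V^2=9,\qquad UV=XY-YX .
\]
Let $v$ be an eigenvector of $V$ with eigenvalue $\lambda\neq0$. Then $U^2v=(9-\lambda^2)v$, so $9-\lambda^2$ is the square of an integer. This forces $\lambda=\pm3$, so $U^2v=0$ and, as $U$ is symmetric, $Uv=0$. Thus $UV$ annihilates every eigenvector of $V$, and $XY=YX$. Comparing supports, we see that $\langle x\rangle\langle y\rangle=\langle y\rangle\langle x\rangle$. This set is therefore a group of order $9$, hence abelian, a contradiction.
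\end{proof}

We can now finish. The last two paragraphs below are the exponent $4$ case of Dedekind's description \cite{De} of the groups whose subgroups are all normal. That description is cited at this point in \cite{AJ}; we include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:list}, it remains to identify a Cayley integral group $G$ that is isomorphic to neither $S_3$ nor $\Dic$. Its elements have orders in $\{1,2,3,4,6\}$, and its involutions are central by Proposition \ref{prop:two}.

\medskip
\noindent\emph{Case I.} $G$ has no element of order $4$.

\medskip
A Sylow $2$-subgroup is then elementary abelian and central, so $G$ is its direct product with a Sylow $3$-subgroup. The latter is elementary abelian by Proposition \ref{prop:three}. Thus $G\cong\ZZ_2^n\times\ZZ_3^m$.

\medskip
\noindent\emph{Case II.} $G$ has an element of order $4$.

\medskip
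Let $x$ be any such element. Then $x^2$ is central, and $x$ maps to an involution in the Cayley integral group $G/\langle x^2\rangle$. If this quotient were $S_3$, then the preimage of $A_3$ would be cyclic of order $6$. Its subgroup of order $3$ would be normal in $G$, with complement $\langle x\rangle$, giving $G\cong\Dic$. So the image of $x$ is central, by Proposition \ref{prop:two}. In other words, every conjugate of $x$ lies in $x\langle x^2\rangle=\{x,x^{-1}\}$.

It follows that an element of order $3$ would commute with $x$ and yield an element of order $12$. Hence $G$ has exponent $4$, and every element of $G$ is conjugate only to itself and possibly its inverse. If $G$ is abelian, then $G\cong\ZZ_2^n\times\ZZ_4^m$.

Otherwise, take any $u,v$ that do not commute. Each inverts the other, so $u^{-2}=u^{-1}v^{-1}uv=v^2$. Thus \emph{non-commuting elements have equal squares}. Moreover, $Q=\langle u,v\rangle$ is a non-abelian group satisfying the defining relations of $Q_8$, so $Q\cong Q_8$.

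Let $E$ be the centralizer of $Q$. Conjugation by an element of $G$ sends $(u,v)$ to one of the four pairs $(u^{\pm1},v^{\pm1})$, and $1,u,v,uv$ already produce all four. Hence $G=QE$. For $w\in E$, the element $uw$ does not commute with $v$, so $u^2w^2=(uw)^2=v^2=u^2$ and $w^2=1$. Therefore $E$ is elementary abelian. Since $Q\cap E=\langle u^2\rangle$, writing $E=\langle u^2\rangle\times E_0$ gives $G=Q\times E_0\cong Q_8\times\ZZ_2^n$.
\end{proof}

\section{Cayley integral simple groups}

Abdollahi and Jazaeri \cite{AJ2} introduced an opposite condition. A group $G$ is \emph{Cayley integral simple}, or CIS, if $G\setminus S$ is a subgroup for every symmetric generating set $S\subseteq G\setminus\{1\}$ with $\wh S$ integral. They found the abelian CIS groups, and it was shown in \cite{ABM}, using the Miller--Moreno theorem, that there are no others. The two kinds of connection set below are those that \cite{ABM} uses for particular groups. Applied in general, they give the result directly.

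\begin{thm}[\cite{AJ2,ABM}]
A non-trivial CIS group is isomorphic to $\ZZ_2^2$, or to $\ZZ_p$ or $\ZZ_{p^2}$ for a prime $p$.
\end{thm}

\begin{proof}
Let $G$ be a CIS group. Suppose that it has a strict chain of subgroups $1<H<K<G$. The set $S=(G\setminus K)\cup(H\setminus\{1\})$ generates $G$, and $\wh S=\wh G-\wh K+\wh H-1$ is integral because its terms commute. But $G\setminus S$ is a subset of $K$ of size strictly between $|K|/2$ and $|K|$, so it is not a subgroup. Hence every non-trivial proper subgroup of $G$ is maximal and has prime order. If $G$ is cyclic, we are done, unless its order is a product of two distinct primes. In all remaining cases $G$ has at least two such subgroups.

One of these is normal. If not, then $G$ is non-abelian and each such $H$ is its own normalizer. The conjugates of $H$ then cover exactly $|G|-[G:H]$ non-identity elements, which is at least $|G|/2$ and less than $|G|-1$. An uncovered non-identity element generates a subgroup from a second conjugacy class. The two classes cover at least $|G|$ non-identity elements, which is absurd.

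So $G=HK=KH$ for distinct subgroups of prime orders $p=|H|\ge q=|K|$. The set $S=(H\cup K)\setminus\{1\}$ generates $G$, and $\wh S=\wh H+\wh K-2$ is integral since $\wh H\wh K=\wh G=\wh K\wh H$. Thus $L=G\setminus S$ is a subgroup. It meets $H$ trivially, so
\[
q\ge|L|=(p-1)(q-1)+1\ge p\ge q .
\]
This forces $p=q=2$, and $G\cong\ZZ_2^2$.
\end{proof}

\end{document}
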